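\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\NC}{\textnormal{\textsf{NC}}}
\newcommand{\NCT}{\textnormal{\textsf{NC}$^2$}}
\newcommand{\rk}{\operatorname{\mathsf{rank}}}
\newcommand{\tr}{\operatorname{\mathsf{tr}}}
\newcommand{\mcw}{\mathsf{mcw}}
\newcommand{\mrw}{\mathsf{mrw}}
\newcommand{\Mer}{\mathsf{Mer}}
\newcommand{\Av}{\overline{A}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}

\begin{document}

\title[Second moments and the rank of unambiguous automata]{A second moment method for computing the rank of unambiguous finite automata}
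\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that $m$ matrices of size $n \times n$ generate a monoid in which all entries are $0$ or $1$. Equivalently, they are the transition matrices of an unambiguous finite automaton. Kiefer and Ryzhikov proved that the least rank of a matrix in such a monoid can be computed in \NCT, and also in $\OO(mn^4)$ time and $\OO(n^2)$ space.

We give a short, self-contained proof of both bounds. In the strongly connected case, the Perron weight of a fixed column of a long random product almost always takes one of two values, one of which is zero. Its first two moments therefore determine the other value. This expresses the rank through the limits of two linear recurrence sequences, and the parallel algorithm only has to evaluate these limits.
\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

Few questions about a finitely generated matrix monoid can be answered from its generators. For integer matrices, even the presence of the zero matrix is undecidable~\cite{Pat70}. The situation is much better for \emph{zero-one matrix monoids}, in which every product of the generators has all its entries in $\{0,1\}$. These are the transition monoids of unambiguous finite automata (UFAs), which are basic objects in the theory of codes~\cite{BPR10} and in probabilistic verification~\cite{BKKMW23}.

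The \emph{rank} of such a monoid is the least real rank of its elements. It is zero when the monoid contains the zero matrix, and for a total deterministic automaton it is one exactly when the automaton is synchronising. Kiefer and Ryzhikov~\cite{KR26} showed that the rank can be computed by an efficient parallel algorithm, and by a fast sequential one. They motivate the problem by noting that a long random product of the generators has minimum rank with high probability. We show that random products also give a direct way to solve it.

This paper has two aims.
\begin{itemize}
\item We derive a formula for the rank in terms of second moments of a random product. Membership in \NCT{} follows from it by the Cayley--Hamilton theorem.
\item We obtain the sequential bounds of~\cite{KR26} from one further lemma.
\end{itemize}
The only results used without proof are the Perron--Frobenius theorem and textbook linear algebra, including its parallel complexity.

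\section{Existing results and our contributions}\label{sec-existing}

\subsection{Matrices of minimum rank}

C\'esari~\cite{Ces74} described the matrices of minimum rank in a strongly connected zero-one monoid that does not contain the zero matrix: they consist of all-ones blocks with no row or column in common. Carpi~\cite{Car88} bounded the length of a shortest product of minimum rank in this case. Kiefer and Mascle~\cite{KM21} constructed such products in polynomial time without either assumption, and gave a spectral test for the presence of the zero matrix. These constructions extend a word step by step, so they do not give parallel algorithms.

\subsection{Weights and pseudo-columns}

Weighting the states by a Perron eigenvector goes back to Friedman's work on road colouring~\cite{Fri90}. Kiefer and Ryzhikov weight both columns and rows. They prove that, after normalisation, the rank is the reciprocal of the product of the largest column weight $\mcw$ and the largest row weight $\mrw$~\cite[Theorem~4.10]{KR26}. An identity of the same shape holds for the Welch indices of a surjective cellular automaton~\cite[Theorem~14.9]{Hed69}.

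Their proof of the identity rests on C\'esari's theorem, which they establish through a second notion of rank, the unambiguous rank. To find $\mcw$, they compute a set of mergeable states and a basis of an invariant vector space, and then solve for a \emph{maximal pseudo-column}, a relative of the pseudo-cuts of~\cite{KW19}. The outcome is their first main result: the rank can be computed in \NCT, and in $\OO(mn^4)$ time and $\OO(n^2)$ space~\cite[Theorems~5.1 and~6.1]{KR26}. We know of no simpler proof in the literature.

\subsection{Our contributions}

We prove this result in full (Theorems~\ref{thm:nc} and~\ref{thm:time}). The new idea is that $\mcw$ is a second moment. If a random variable takes only the values $0$ and $c$ and has mean $1$, then its square has mean $c$. In the limit, the weight of a fixed column of a random product is such a variable, with $c = \mcw$. Its second moment is given by the powers of a single explicit matrix. Hence the parallel algorithm needs no mergeable states, invariant spaces or pseudo-columns.

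Taking averages also shortens the structural part. A long random word almost always contains a prescribed factor, so we need the block structure only for words containing one factor of our choice. An extremal argument provides this factor in a few lines. It replaces C\'esari's theorem, the unambiguous rank and the comparison of different notions of maximality. The table summarises the differences.

\begin{center}
\small
\begin{tabular}{lll}
\toprule
step & in~\cite{KR26} & here \\
\midrule
block structure & C\'esari's theorem, via two ranks & one extremal choice \\
$\mcw$ in \NCT & mergeable states, invariant space, pseudo-columns & one second moment \\
several components & block factorisations, for two ranks & trace of an idempotent \\
\bottomrule
\end{tabular}
\end{center}

Several ingredients are known, and we include their short proofs. Lemma~\ref{lem:perron} is the test of~\cite{KM21}. Lemma~\ref{lem:heavy}(a) and the first identity of Theorem~\ref{thm:formula} are from~\cite[Section~4]{KR26}. Concatenating a word that is good for columns with one that is good for rows, and discarding the words that avoid a factor, are devices found in both~\cite{KM21} and~\cite{KR26}. Lemma~\ref{lem:local}, which is needed only for the sequential bound, is a dual form of the pseudo-column argument. We do not treat the second contribution of~\cite{KR26}, the algorithms that output a matrix of minimum rank.

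\section{Main definitions}\label{sec-defs}

Let $Q$ be a set of $n \ge 1$ states and $\Sigma$ an alphabet of $m \ge 1$ letters. Vectors are columns indexed by $Q$, and inequalities between them are meant entry by entry. We write $[q]$ for the unit vector of $q \in Q$. The \emph{support} of a vector is the set of positions of its nonzero entries.

The input is a matrix $M(a) \in \{0,1\}^{Q \times Q}$ for each $a \in \Sigma$. Put $M(a_1 \cdots a_k) = M(a_1) \cdots M(a_k)$, so that the empty word is sent to the identity matrix $I$. We assume throughout that $M$ is \emph{unambiguous}: $M(w) \in \{0,1\}^{Q \times Q}$ for every $w \in \Sigma^*$. We say that $w$ \emph{leads from $p$ to $q$} if $[p]^T M(w) [q] = 1$, and that $M$ is \emph{strongly connected} if for all $p, q \in Q$ some word leads from $p$ to $q$. The \emph{rank} of $M$ is
\[
 r \ := \ \min\{\rk M(w) \mid w \in \Sigma^*\},
\]
where ranks of matrices are taken over the reals.

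For a function $f$ on words, $\E_k[f]$ is its average over $\Sigma^k$. With $\otimes$ denoting the Kronecker product, define
\[
 \Av \ := \ \frac1m \sum_{a \in \Sigma} M(a), \qquad B \ := \ \frac1m \sum_{a \in \Sigma} M(a) \otimes M(a).
\]
Expanding the powers gives
\begin{equation}\label{eq:powers}
 \Av^k = \E_k[M(w)], \qquad B^k = \E_k[M(w) \otimes M(w)].
\end{equation}

We use the Perron--Frobenius theorem in the following form~\cite[Chapter~8]{HJ13}. If a nonnegative square matrix has a strongly connected digraph, then its spectral radius is an eigenvalue, and the left and right eigenspaces of this eigenvalue are each spanned by a strictly positive vector.

\section{Heavy columns and the rank formula}\label{sec-toolbox}

We assume that $M$ is strongly connected until Section~\ref{subsec:non-sc}, and we fix a state $q_0$.

\subsection{The weight of columns and rows}

\begin{lem}\label{lem:perron}
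If $\det(I - \Av) \ne 0$, then $r = 0$. Otherwise there are unique vectors $\alpha, \beta$ with
\begin{equation}\label{eq:ab}
 \alpha^T \Av = \alpha^T, \qquad \Av \beta = \beta, \qquad \alpha(q_0) = \beta(q_0) = 1,
\end{equation}
and they are strictly positive.
\end{lem}
\begin{proof}
By~\eqref{eq:powers} the powers of $\Av$ are bounded, so its spectral radius is at most $1$. If $\det(I - \Av) = 0$, it equals $1$, and Perron--Frobenius gives $\alpha$ and $\beta$. If not, it is less than $1$, again by Perron--Frobenius, and $\Av^k \to 0$. For large $k$ the entries of $M(w)$, $w \in \Sigma^k$, then sum to less than $1$ on average, so some $M(w)$ is zero.
\end{proof}

Until Section~\ref{subsec:non-sc} we assume that the second case holds. A \emph{column} is a vector $y = M(w)[q]$, and its \emph{weight} is $\alpha^T y$. A \emph{row} is a vector $x^T = [q]^T M(w)$, and its \emph{weight} is $x^T \beta$. There are finitely many columns and rows. Let $\mcw > 0$ and $\mrw > 0$ be their respective largest weights, and call a column or row \emph{heavy} if it attains the largest weight. Note that if $y' \ge y$ are columns and $y$ is heavy, then so is $y'$.

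Transposing all generators preserves $r$ and exchanges columns with rows. Thus every statement about columns has a mirror image for rows.

\begin{lem}\label{lem:heavy}
The following hold.
\begin{enumerate}
\item[(a)] If $y$ is a heavy column, then so is $M(w) y$ for every word $w$.
\item[(b)] For every state $p$ there is a word $u_p$ such that $M(u_p)[p]$ is heavy.
\item[(c)] There is a word $u$ such that every nonzero column of $M(u)$ is heavy.
\end{enumerate}
\end{lem}
\begin{proof}
(a) The columns $M(a) y$, $a \in \Sigma$, have average weight $\alpha^T \Av y = \mcw$, and none has larger weight. So all of them are heavy. Now use induction on the length of $w$.

(b) Let $M(w)[q]$ be heavy, and let $w'$ lead from $q$ to $p$. Then $M(ww')[p] \ge M(w)[q]$, so we can take $u_p = ww'$.

(c) Choose $u$ so that the set of states $q$ with $M(u)[q]$ heavy is as large as possible. By~(a), prefixing a word to $u$ removes no state from this set, and hence adds none either. If $M(u)[q] \ne 0$, then $M(u)[q] \ge [p]$ for some $p$, so $M(u_p u)[q] \ge M(u_p)[p]$ is heavy. Therefore $q$ is in the set.
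\end{proof}

\subsection{The structure of almost all products}

\begin{prop}\label{prop:blocks}
There is a word $g$ such that for every word $w$ containing $g$ as a factor,
\[
 M(w) \ = \ y_1 x_1^T + \cdots + y_r x_r^T,
\]
where the $y_i$ are heavy columns with pairwise disjoint supports, and the $x_i^T$ are heavy rows with pairwise disjoint supports.
\end{prop}
\begin{proof}
Take $u$ from Lemma~\ref{lem:heavy}(c) and, symmetrically, a word $v$ such that every nonzero row of $M(v)$ is heavy. Put $g = uv$ and
\[
 S \ := \ \{q \in Q \mid M(u)[q] \ne 0 \text{ and } [q]^T M(v) \ne 0\}.
\]
For $w = suvt$ with $s, t \in \Sigma^*$ we have
\[
 M(w) \ = \ \sum_{q \in S} y_q x_q^T, \qquad \text{where } y_q := M(su)[q] \text{ and } x_q^T := [q]^T M(vt).
\]
These columns and rows are heavy by Lemma~\ref{lem:heavy}(a) and its mirror image. If a state $p$ were in the supports of two of the $y_q$, the row $[p]^T M(w)$ would have weight at least $2\,\mrw$, which is impossible. So the $y_q$ have pairwise disjoint supports, and symmetrically so do the $x_q$.

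It follows that $M(w)$ has rank $|S|$, whence $r \le |S|$. Conversely, every word $s$ satisfies $\rk M(s) \ge \rk M(sg) = |S|$. Thus $|S| = r$.
\end{proof}

\subsection{Second moments and minimum rank}

Consider the weights of the column and of the row of $M(w)$ at $q_0$:
\[
 Y(w) \ := \ \alpha^T M(w) [q_0], \qquad X(w) \ := \ [q_0]^T M(w) \beta.
\]

\begin{thm}\label{thm:formula}
We have
\[
 r \cdot \mcw \cdot \mrw = \alpha^T \beta, \qquad
 \mcw = \lim_{k \to \infty} \E_k[Y^2], \qquad
 \mrw = \lim_{k \to \infty} \E_k[X^2].
\]
\end{thm}
\begin{proof}
Let $w$ contain the word $g$ of Proposition~\ref{prop:blocks} as a factor. Then $\alpha^T M(w) \beta = r \cdot \mcw \cdot \mrw$. Moreover, each column of $M(w)$ is zero or one of the $y_i$, so $Y(w) \in \{0, \mcw\}$. Likewise $X(w) \in \{0, \mrw\}$. Hence the three bounded functions
\[
 \alpha^T M(w) \beta - r \cdot \mcw \cdot \mrw, \qquad Y^2 - \mcw \cdot Y, \qquad X^2 - \mrw \cdot X
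\]
vanish on all words containing $g$. The proportion of words in $\Sigma^k$ that avoid $g$ tends to $0$, so the averages of these functions tend to $0$. Finally, \eqref{eq:powers} and~\eqref{eq:ab} give $\E_k[\alpha^T M(w) \beta] = \alpha^T \beta$ and $\E_k[Y] = \E_k[X] = 1$ for all $k$.
\end{proof}

\begin{exa}
Let $Q = \{1,2\}$ and $q_0 = 1$. Let the letter $a$ swap the two states, and let $b$ send both to $1$. Then $\alpha^T = (1, \frac12)$, $\beta^T = (1,1)$ and $X = 1$. If $w$ contains $b$, then $Y(w) \in \{0, \frac32\}$, while $Y(a^k) \in \{1, \frac12\}$. One finds $\E_k[Y^2] = \frac32 - 2^{-k-1}$. So $\mcw = \frac32$ and $\mrw = 1$, and $\alpha^T \beta = \frac32$ yields $r = 1$.
\end{exa}

\subsection{The non-strongly connected case}\label{subsec:non-sc}

Now let $M$ be any unambiguous morphism. List its strongly connected components in topological order. All matrices $M(w)$ are then block triangular, and the diagonal blocks form strongly connected unambiguous morphisms $M_1, \ldots, M_\ell$. Let $r_i$ be the rank of $M_i$.

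\begin{prop}\label{prop:components}
We have $r = r_1 + \cdots + r_\ell$.
\end{prop}
\begin{proof}
The rank of a block triangular matrix is at least the sum of the ranks of its diagonal blocks, so $r \ge \sum_i r_i$. Conversely, choose words $w_i$ with $\rk M_i(w_i) = r_i$. As the monoid is finite, some positive power $P$ of $M(w_1 \cdots w_\ell)$ is idempotent. Its diagonal blocks $P_i$ are idempotent and have rank at most $r_i$. The rank of an idempotent matrix is its trace, so $r \le \tr P = \sum_i \tr P_i \le \sum_i r_i$.
\end{proof}

\section{Computing the rank in \texorpdfstring{\NCT}{NC2}}\label{sec-nc}

We can now prove the parallel bound.

\begin{thm}\label{thm:nc}
The rank of a zero-one matrix monoid, given by its generators, can be computed in \NCT.
\end{thm}

We rely on the following standard facts~\cite{BGH82,Ber84,Coo85}. Reachability in digraphs is in \NCT. So are arithmetic and iterated sums of rational numbers given in binary, and, for an $N \times N$ rational matrix, its first $N$ powers, its determinant and its characteristic polynomial. Consequently a rational system $Cz = b$ with exactly one solution can be solved in \NCT, by applying Cramer's rule to $C^T C z = C^T b$.

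It remains to evaluate the limits in Theorem~\ref{thm:formula}. The next lemma is a form of the familiar final value formula for linear recurrences.

\begin{lem}\label{lem:limit}
Let $C \in \Q^{N \times N}$ and $x, y \in \Q^N$, and suppose that $x^T C^k y$ converges to $L$ as $k \to \infty$. Put $D = C - I$, and write $\det(zI - D) = z^j h(z)$ with $h(0) \ne 0$. Then
\[
 L \ = \ x^T h(D)\, y \,/\, h(0).
\]
In particular, $L$ can be computed from $C$, $x$ and $y$ in \NCT.
\end{lem}
\begin{proof}
Let $t_k = x^T C^k h(D) y$. Writing $h(z-1) = \sum_i h_i z^i$, we get
\[
 t_k \ = \ \sum_i h_i \, x^T C^{k+i} y \ \longrightarrow \ L \sum_i h_i \ = \ L\, h(0).
\]
By the Cayley--Hamilton theorem, $D^j h(D) = 0$. Expanding $C^k = (I + D)^k$ therefore shows that $t_k = \sum_{i < j} \binom{k}{i} x^T D^i h(D) y$ is a polynomial in $k$. Since it converges, it is constant, and $t_0 = L\,h(0)$. Evaluating the formula takes one characteristic polynomial and the first $N$ powers of~$D$.
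\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nc}]
Compute the strongly connected components. By Proposition~\ref{prop:components} we can treat them in parallel and add the results, so assume that $M$ is strongly connected. If $\det(I - \Av) \ne 0$, return $0$, as justified by Lemma~\ref{lem:perron}. Otherwise solve~\eqref{eq:ab} for $\alpha$ and $\beta$. By~\eqref{eq:powers},
\[
 \E_k[Y^2] = (\alpha \otimes \alpha)^T B^k \,([q_0] \otimes [q_0]), \qquad
 \E_k[X^2] = ([q_0] \otimes [q_0])^T B^k \,(\beta \otimes \beta).
\]
By Theorem~\ref{thm:formula}, these sequences converge to $\mcw$ and $\mrw$. Compute both limits by Lemma~\ref{lem:limit}, applied to the $n^2 \times n^2$ matrix $B$, and return $\alpha^T \beta / (\mcw \cdot \mrw)$. The algorithm has a constant number of stages, each in \NCT.
\end{proof}

\section{Time and space complexity}\label{sec-time}

We measure cost as in~\cite{KR26}: a rational number takes one unit of space, an arithmetic operation takes one unit of time, and the read-only input does not count towards space.

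\begin{thm}\label{thm:time}
The rank of a zero-one matrix monoid, given by $m$ generators of size $n \times n$, can be computed in $\OO(mn^4)$ time and $\OO(n^2)$ space.
\end{thm}

The matrix $B$ is too large for these bounds, so we find $\mcw$ from a linear system of size $\OO(n)$ instead. Let $M$ be strongly connected, with $\alpha$ and $\beta$ as in~\eqref{eq:ab}. Let $H$ be the affine hull of the vectors $\alpha^T M(w)$, $w \in \Sigma^*$. Let $\Mer$ be the set of states $p$ such that $p$ and $q_0$ both lie in the support of some column.

\begin{lem}\label{lem:local}
Some $x^T \in H$ vanishes on $\Mer \setminus \{q_0\}$, and every such vector has $x(q_0) = \mcw$.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:heavy}(b), there is a word $u$ such that $x^T := \alpha^T M(u) \ge 0$ has $x(q_0) = \mcw$. If $p \in \Mer \setminus \{q_0\}$, then some column $y$ satisfies $y \ge [q_0] + [p]$. The column $M(u) y$ has weight $x^T y \ge \mcw + x(p)$, which forces $x(p) = 0$.

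For the second claim, take a heavy column and multiply it by $M(s)$, where $s$ leads from $q_0$ to a state in its support. By Lemma~\ref{lem:heavy}(a), the result is a heavy column $y$ with $y(q_0) = 1$, and $\alpha^T M(w) y = \mcw$ for all $w$. Hence $x^T y = \mcw$ for all $x^T \in H$. The support of $y$ is contained in $\Mer$, so $x^T y = x(q_0)$ whenever $x$ vanishes on $\Mer \setminus \{q_0\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:time}]
The components can be found in $\OO(mn^2)$ time and $\OO(n^2)$ space. Their sizes sum to $n$, so by Proposition~\ref{prop:components} it suffices to treat a strongly connected $M$. Forming $\Av$, performing the test of Lemma~\ref{lem:perron} and solving~\eqref{eq:ab} take $\OO(mn^2 + n^3)$ time. By Theorem~\ref{thm:formula} and symmetry, it remains to compute $\mcw$. We do so in three steps, each using $\OO(n^2)$ space.

First, consider the digraph on $Q \times Q$ with an edge $(p,p') \to (q,q')$ whenever some letter leads both from $p$ to $q$ and from $p'$ to $q'$. Then $p \in \Mer$ if and only if $(p,q_0)$ has a path to a vertex of the form $(q,q)$. Search backwards from these vertices, generating the predecessors of each visited vertex from the input in $\OO(mn^2)$ time. This gives $\Mer$ in $\OO(mn^4)$ time.

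Second, we have $H = \{x^T \mid (x^T, 1) \in W\}$, where $W$ is the least vector space that contains $(\alpha^T, 1)$ and is closed under the maps $(x^T, z) \mapsto (x^T M(a), z)$, $a \in \Sigma$. We find a basis of $W$ by the usual closure procedure~\cite{Tze92}. Start from $(\alpha^T, 1)$. Apply each of the $m$ maps once to each basis vector, reduce the image against the current basis by Gaussian elimination, and append the remainder if it is nonzero. There are at most $n+1$ basis vectors, and each image costs $\OO(n^2)$ time. The total is $\OO(mn^3)$.

Third, find a combination $(x^T, 1)$ of the basis vectors such that $x$ vanishes on $\Mer \setminus \{q_0\}$. This is a system of at most $n$ equations in at most $n+1$ unknowns, and takes $\OO(n^3)$ time. By Lemma~\ref{lem:local} it has a solution, and $x(q_0) = \mcw$.
\end{proof}

\begin{rem}\label{rem:cubic}
Only the first step needs more than $\OO(mn^3)$ time. It can be accelerated with a sparse product, an idea that Chistikov and Rino use for intersecting automata~\cite{CR26}. Replace the edges by $(p,p') \to (q,p',a)$ when $a$ leads from $p$ to $q$, and $(q,p',a) \to (q,q')$ when $a$ leads from $p'$ to $q'$. Reachability between pairs is unchanged, and the search now examines $\OO(mn^3)$ potential edges. So the rank can also be computed in $\OO(mn^3)$ time and $\OO(mn^2)$ space.
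\end{rem}

\section{Conclusions and open problems}\label{sec-conclusions}

The rank of a strongly connected UFA is determined by two Perron vectors and two second moments. We close with three questions that this approach does not answer.

\begin{itemize}
\item The word $g$ appears only in the analysis, and the algorithms never construct it. Can a matrix of minimum rank be found in \NC? This is asked in~\cite{KR26} already for total deterministic automata.

\item Can the $\OO(mn^3)$ time of Remark~\ref{rem:cubic} be achieved in $\OO(n^2)$ space for alphabets of any size?

\item Our argument depends on nonnegativity. Is there a comparable moment formula for the minimum rank in an arbitrary finite monoid of rational matrices?
\end{itemize}

\begin{thebibliography}{BKK{$^+$}23}

\bibitem[BKK{$^+$}23]{BKKMW23}
C.~Baier, S.~Kiefer, J.~Klein, D.~M\"uller, and J.~Worrell.
Markov chains and unambiguous automata.
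\emph{Journal of Computer and System Sciences}, 136, 2023. arXiv:1605.00950.

\bibitem[Ber84]{Ber84}
S.~J. Berkowitz.
On computing the determinant in small parallel time using a small number of processors.
\emph{Information Processing Letters}, 18(3):147--150, 1984.

\bibitem[BPR10]{BPR10}
J.~Berstel, D.~Perrin, and C.~Reutenauer.
\emph{Codes and Automata}. Cambridge University Press, 2010.

\bibitem[BGH82]{BGH82}
A.~Borodin, J.~von zur Gathen, and J.~Hopcroft.
Fast parallel matrix and GCD computations.
\emph{Information and Control}, 52(3):241--256, 1982.

\bibitem[Car88]{Car88}
A.~Carpi.
On synchronizing unambiguous automata.
\emph{Theoretical Computer Science}, 60:285--296, 1988.

\bibitem[C\'es74]{Ces74}
Y.~C\'esari.
Sur l'application du th\'eor\`eme de Suschkewitsch \`a l'\'etude des codes rationnels complets.
In \emph{ICALP 1974}, volume~14 of LNCS, pages 342--350, 1974.

\bibitem[CR26]{CR26}
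D.~Chistikov and N.~Rino.
Intersecting dense automata. arXiv:2605.20421, 2026.

\bibitem[Coo85]{Coo85}
S.~A. Cook.
A taxonomy of problems with fast parallel algorithms.
\emph{Information and Control}, 64:2--22, 1985.

\bibitem[Fri90]{Fri90}
J.~Friedman.
On the road coloring problem.
\emph{Proceedings of the American Mathematical Society}, 110(4):1133--1135, 1990.

\bibitem[Hed69]{Hed69}
G.~A. Hedlund.
Endomorphisms and automorphisms of the shift dynamical system.
\emph{Mathematical Systems Theory}, 3:320--375, 1969.

\bibitem[HJ13]{HJ13}
R.~A. Horn and C.~R. Johnson.
\emph{Matrix Analysis}. Cambridge University Press, second edition, 2013.

\bibitem[KM21]{KM21}
S.~Kiefer and C.~Mascle.
On nonnegative integer matrices and short killing words.
\emph{SIAM Journal on Discrete Mathematics}, 35(2):1252--1267, 2021.

\bibitem[KR26]{KR26}
S.~Kiefer and A.~Ryzhikov.
Spectral and combinatorial methods for efficiently computing the rank of unambiguous finite automata.
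\emph{Logical Methods in Computer Science}, 22(3), article~10, 2026. arXiv:2511.09703. Conference version in \emph{STACS 2025}.

\bibitem[KW19]{KW19}
S.~Kiefer and C.~Widdershoven.
Efficient analysis of unambiguous automata using matrix semigroup techniques.
In \emph{MFCS 2019}. arXiv:1906.10093.

\bibitem[Pat70]{Pat70}
M.~S. Paterson.
Unsolvability in $3 \times 3$ matrices.
\emph{Studies in Applied Mathematics}, 49(1):105--107, 1970.

\bibitem[Tze92]{Tze92}
W.-G. Tzeng.
A polynomial-time algorithm for the equivalence of probabilistic automata.
\emph{SIAM Journal on Computing}, 21(2):216--227, 1992.

\end{thebibliography}

\end{document}
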